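\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3.5cm,right=3.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oPsi}{\overline{\Psi}}
\numberwithin{equation}{section}

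\title{A short proof of the higher-order\\ Baum--Douglas--Taylor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Fries. The first says that the bounded transform of a higher-order relative spectral triple is a relative \(K\)-homology cycle. We derive it from one resolvent identity. The second computes the boundary of this cycle for an elliptic differential operator of any order on a compact manifold with boundary. We prove it by determining the projection onto the \(L^2\)-kernel modulo compact operators, using a commutator identity and the Toeplitz algebra. The proof takes no traces of solutions and does not use the Calder\'on projector.

\medskip\noindent
\textbf{MSC Classification:} 19K56, 58J32, 19K33, 58B34, 47B35.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \(K\)-homology class of an elliptic operator on a manifold with boundary. On a closed manifold, elliptic operators are the basic cycles of analytic \(K\)-homology \cite{Atiyah,Kasparov}. In the presence of a boundary, Baum, Douglas and Taylor \cite{BDT} associated a relative cycle to a first-order elliptic operator and computed its image under the boundary map. Fries \cite{Fries} removed the restriction on the order. His framework of higher-order relative spectral triples combines the relative triples of \cite{FGMR} with the unbounded commutators of \cite[Appendix A]{GM}. We give simpler proofs of his two main results, with no added hypotheses.

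The first result constructs the cycle. For a closed densely defined operator \(T\), write \(F_T=T(1+T^*T)^{-1/2}\).

\begin{theorem}[{\cite[Theorem 1.1]{Fries}}]
\label{thm:cycle}
Let \((\mathcal{J}\vartriangleleft\mathcal{A},\cH,\cD)\) be a higher-order relative spectral triple for \(J\vartriangleleft A\) (see Definition~\ref{def:triple}). For all \(a\in A\) and \(j\in J\), the operators
\begin{equation}
[F_\cD,a],\qquad j(F_\cD-F_\cD^*),\qquad j(1-F_\cD^2)
\end{equation}
are compact, so \(F_\cD\) defines a class \([\cD]\in K^*(J\vartriangleleft A)\). Moreover, \(j(F_\cD-F_{\cD_e})\) is compact for every closed operator \(\cD_e\) with \(\cD\subseteq\cD_e\subseteq\cD^*\).
\end{theorem}

Now let \(\overline\Omega\) be a compact smooth manifold with boundary \(Y\), and let \(D\) be a differential operator of order \(m\geq1\) between Hermitian bundles \(E\) and \(F\), elliptic on \(\overline\Omega\) in the classical sense. Let \(D^\dagger\) be its formal adjoint. Theorem~\ref{thm:cycle} applies to
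\begin{equation}
\label{eq:geometric}
\cD=\begin{pmatrix}0&D^\dagger_{\min}\\ D_{\min}&0\end{pmatrix}
\end{equation}
and gives a class \([D]\in K^0(C_0(\Omega)\vartriangleleft C(\overline\Omega))\). Fix an inward normal coordinate \(t\). For \((y,\eta)\in S^*Y\), the boundary symbol of \(D\) is the ordinary differential operator
\begin{equation}
\sigma_\partial(D)(y,\eta)=\sigma(D)(y,0,\eta,-i\partial_t).
\end{equation}
The Cauchy data at \(t=0\) of the solutions of \(\sigma_\partial(D)v=0\) that decay exponentially as \(t\to+\infty\) form a vector bundle \(E_+(D)\to S^*Y\).

\begin{theorem}[{\cite[Theorem 1.5]{Fries}}]
\label{thm:boundary}
Let \(\varphi\colon S^*Y\to Y\) be the projection and \([S^*Y]\) the \(\mathrm{spin}^c\) fundamental class. Then
\begin{equation}
\partial[D]=\varphi_*\bigl([E_+(D)]\cap[S^*Y]\bigr)\quad\text{in}\quad K^1(C(Y)).
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:cycle} in \cite{Fries} builds on \cite{Hilsum,FGMR} and makes separate calculations with the resolvents of \(\cD^*\cD\), \(\cD\cD^*\) and their analogues for \(\cD_e\). Engel and Lyko \cite{EL} have since constructed cycles from more general boundary conditions, using an operator calculus adapted to the boundary condition. We keep the integral formula of Baaj and Julg \cite{BJ}, and use the standard self-adjoint doubling of a closed operator. Once the commutators are read as sesquilinear forms, a single lemma covers both calculations.

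For Theorem~\ref{thm:boundary}, we begin as in \cite{BDT,Fries} by representing \(\partial[D]\) by the orthogonal projection \(Q\) onto \(\Ker D_{\max}\), which we call the Bergman projection. From there, the proof in \cite{Fries} passes to Cauchy data. This needs the Lions--Magenes trace theorem \cite{LM}, Seeley's construction of the Calder\'on projector and its Poisson operator \cite{Seeley}, and H\"ormander's computation of its symbol in the Douglis--Nirenberg calculus \cite{Hormander}. We use none of these. Instead we show that, modulo compact operators,
\[
Q=\chi\,UPU^*\chi .
\]
Here \(\chi\) is a cutoff to a collar, \(U\) rescales \(t\) by the tangential frequency, and the symbol of \(P\) is the orthogonal projection in \(L^2(\R_+;E_y)\) onto the decaying solutions. Theorem~\ref{thm:boundary} can be read off from this formula.

The idea behind the formula comes from earlier work on boundary problems. The role of \(E_+(D)\) goes back to Atiyah and Bott \cite{AB}, and the use of Wiener--Hopf operators as boundary symbols to Boutet de Monvel \cite{BdM}. The operators \(W_i\) below are global versions of Grubb's Laguerre boundary operators \cite[Section 2.2]{Grubb96}, \cite[Section 3.3]{Grubb12}. Melo, Nest and Schrohe \cite{MNS} described the norm closure of Boutet de Monvel's algebra in terms of the Toeplitz algebra. They showed that the singular Green part, modulo compacts, is \(C(S^*Y)\otimes\mathbb{K}\). In their language, our formula identifies the boundary symbol of \(Q\). We prove it directly, without any calculus of boundary problems.

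We assume interior elliptic theory and the pseudo-differential calculus on the closed manifold \(Y\) \cite{Shubin}. We also quote three published facts about \(K\)-homology, stated in Section~\ref{sec:busby}, which \cite{Fries} quotes as well. One of them, fact (B), is a substantial theorem on closed manifolds: the pseudo-differential extension represents \([S^*Y]\). It does not involve \(D\) or \(\Omega\), and serves only to name the class that we obtain. No lemma of \cite{Fries} is used.

Theorem~\ref{thm:cycle} is proved in Section~\ref{sec:cycle} and Theorem~\ref{thm:boundary} in Section~\ref{sec:boundary}.

\subsection*{Comments on notation}

For bounded operators, \(X\sim X'\) means that \(X-X'\) is compact. The domain of a closed operator \(T\) carries the graph norm \(\norm{x}_T^2=\norm{x}^2+\norm{Tx}^2\). The sign \(\lesssim\) denotes an inequality up to a constant. Representations are suppressed from the notation.

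\section{The bounded transform}
\label{sec:cycle}

\subsection{Higher-order relative spectral triples}

We recall the definition from \cite{Fries} and isolate the property of the commutators that the proof needs.

\begin{definition}
\label{def:triple}
Let \(J\) be a closed ideal in a \(C^*\)-algebra \(A\) represented on a separable Hilbert space \(\cH\). Let \(\mathcal{A}\subseteq A\) and \(\mathcal{J}\subseteq J\cap\mathcal{A}\) be \(*\)-subalgebras, dense in \(A\) and \(J\) respectively. A closed densely defined symmetric operator \(\cD\) gives a \emph{higher-order relative spectral triple} of order \(m>0\) if, for all \(a\in\mathcal{A}\) and \(j\in\mathcal{J}\),
\begin{enumerate}
\item \(a\dom\cD\subseteq\dom\cD\);
\item \(j\dom\cD^*\subseteq\dom\cD\);
\item \(j(1+\cD^*\cD)^{-1/2}\) is compact;
\item \([\cD,a](1+\cD^*\cD)^{-1/2}\) is compact;
\item \([\cD,a](1+\cD^*\cD)^{-\frac12+\frac1{2m}}\) has a bounded extension.
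\end{enumerate}
In the even case \(\cH\) is graded, \(A\) acts by even operators and \(\cD\) is odd.
\end{definition}

Call an operator \(K\colon\dom T\to\cH\) \emph{\(T\)-small} if it is compact and, for some \(0<\varepsilon\leq1\),
\begin{equation}
\norm{Kx}\lesssim\norm{x}^{\varepsilon}\norm{x}_T^{1-\varepsilon},\qquad x\in\dom T .
\end{equation}
Conditions 4 and 5 imply that \([\cD,a]\) is \(\cD\)-small, with \(\varepsilon=\min(1,1/m)\). Indeed, H\"older's inequality and the spectral theorem give
\[
\norm{(1+\cD^*\cD)^{(1-\varepsilon)/2}x}\leq\norm{x}^\varepsilon\norm{x}_\cD^{1-\varepsilon}.
\]
This is the only use we make of these two conditions.

\subsection{A resolvent identity}

The next lemma is stated for forms because \(\mathcal{A}\) need not preserve \(\dom\cD^*\).

\begin{lemma}
\label{lem:resolvent}
Let \(S\) and \(T\) be self-adjoint and \(b\) bounded. Suppose that
\begin{equation}
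\label{eq:form}
\braket{bx,Sy}-\braket{bTx,y}=\braket{Kx,y}+\braket{x,Ly},\qquad x\in\dom T,\ y\in\dom S,
\end{equation}
where \(K\) is \(T\)-small and \(L\) is \(S\)-small. Then \(F_Sb\sim bF_T\).
\end{lemma}

\begin{proof}
For real \(\mu\) with \(|\mu|\geq1\), put \(C_\mu=b(T-i\mu)^{-1}-(S-i\mu)^{-1}b\). Taking \(x=(T-i\mu)^{-1}u\) and \(y=(S+i\mu)^{-1}v\) in \eqref{eq:form} gives
\[
C_\mu=(S-i\mu)^{-1}K(T-i\mu)^{-1}+\bigl(L(S+i\mu)^{-1}\bigr)^*(T-i\mu)^{-1}.
\]
We have \(\norm{x}\leq\norm{u}/|\mu|\) and \(\norm{x}_T\leq\norm{u}\), and likewise for \(y\). Hence \(C_\mu\) is compact and \(\norm{C_\mu}\lesssim|\mu|^{-1-\varepsilon}\) for some \(\varepsilon>0\). For real \(\lambda\),
\[
\frac{\lambda}{\sqrt{1+\lambda^2}}=\frac1\pi\int_0^\infty\Bigl(\frac1{\lambda-i\mu}+\frac1{\lambda+i\mu}\Bigr)ds,\qquad \mu=\sqrt{1+s^2},
\]
and the partial integrals are bounded by \(1\). The formula therefore holds strongly with \(S\) or \(T\) in place of \(\lambda\). Thus \(bF_T-F_Sb=\frac1\pi\int_0^\infty(C_\mu+C_{-\mu})\,ds\), a norm convergent integral of compact operators.
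\end{proof}

\subsection{The relative cycle}

For a closed densely defined operator \(T\), the operator
\[
\widetilde T=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}
\quad\text{is self-adjoint, and}\quad
F_{\widetilde T}=\begin{pmatrix}0&F_{T^*}\\F_T&0\end{pmatrix}.
\]
In particular \(F_{T^*}=F_T^*\). We apply Lemma~\ref{lem:resolvent} twice to operators of this form.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let \(a\in\mathcal{A}\), and take \(S=T=\widetilde\cD\) and \(b=a\oplus a\). By condition 1, the left side of \eqref{eq:form} at \(x=(x_1,x_2)\), \(y=(y_1,y_2)\) equals
\[
\braket{[\cD,a]x_1,y_2}-\braket{x_2,[\cD,a^*]y_1}.
\]
Since \(x_1,y_1\in\dom\cD\), the lemma applies and gives \([F_\cD,a]\sim0\). By density this holds for all \(a\in A\).

Next let \(j=kl\) with \(k,l\in\mathcal{J}\). Such products span a dense subspace of \(J\). For \(x,y\in\dom\cD^*\), condition 2 gives
\begin{align*}
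\braket{jx,\cD^*y}&=\braket{[\cD,k]lx,y}+\braket{\cD lx,k^*y},\\
\braket{j\cD^*x,y}&=\braket{x,[\cD,l^*]k^*y}+\braket{lx,\cD k^*y}.
\end{align*}
The last terms agree because \(\cD\) is symmetric, so
\begin{equation}
\label{eq:j}
\braket{jx,\cD^*y}-\braket{j\cD^*x,y}=\braket{[\cD,k]lx,y}-\braket{x,[\cD,l^*]k^*y}.
\end{equation}
By the closed graph theorem, \(l\) and \(k^*\) are bounded from \(\dom\cD^*\) to \(\dom\cD\). Hence \([\cD,k]l\) and \([\cD,l^*]k^*\) are \(\cD^*\)-small. The entries of \(S=\widetilde\cD\) and \(T=\widetilde{\cD_e}\) are all restrictions of \(\cD^*\), so \eqref{eq:j} gives \eqref{eq:form} for \(b=j\oplus j\). Therefore \(jF_{\cD_e}\sim F_\cD j\sim jF_\cD\), and by density this holds for all \(j\in J\).

The choice \(\cD_e=\cD^*\) gives \(jF_\cD^*\sim jF_\cD\). Finally,
\[
j(1-F_\cD^2)\sim j(1-F_\cD^*F_\cD)=j(1+\cD^*\cD)^{-1}\sim0
\]
by condition 3. In the even case \(F_\cD\) is odd because \(\cD\) is.
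\end{proof}

\section{The boundary map of an elliptic operator}
\label{sec:boundary}

This section proves Theorem~\ref{thm:boundary}. If \(Y\) is a finite set then \(K^1(C(Y))=0\), so we assume \(\dim Y\geq1\).

\subsection{Busby invariants and the cap product}
\label{sec:busby}

Here we collect what is needed from \(K\)-homology. Classes in \(K^1(C(Y))\) are represented by Busby invariants, that is, \(*\)-homomorphisms from \(C(Y)\) to a Calkin algebra. These need not be unital, and a zero summand does not change the class. We write \(\pi\) for the quotient map modulo compact operators.

Let \(\Psi^0\) be the algebra of classical pseudo-differential operators of order zero on \(L^2(Y;E)\), and \(\oPsi\) its norm closure. The principal symbol gives an exact sequence
\begin{equation}
\label{eq:psi}
0\to\mathbb{K}(L^2(Y;E))\to\oPsi\xrightarrow{\ \sigma\ }\cB\to0,\qquad \cB=C(S^*Y;\End\varphi^*E).
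\end{equation}
We quote the following facts.
\begin{enumerate}
\item[(A)] Let \(\left(\begin{smallmatrix}0&V\\V^*&0\end{smallmatrix}\right)\) be a relative cycle for \(C_0(\Omega)\vartriangleleft C(\overline\Omega)\), with \(V\) a partial isometry. Its boundary is \([1-VV^*]-[1-V^*V]\). Here the class of a projection \(N\) is that of \(a\mapsto\pi(\tilde aN)\), where \(\tilde a\in C(\overline\Omega)\) is any extension of \(a\). See \cite[p.~784]{BDT} or \cite[Remark 8.5.7]{HR}.
\item[(B)] For the trivial line bundle, the extension \eqref{eq:psi} represents \([S^*Y]\). See \cite{BvE} together with \cite[Theorem 12.11]{CMR}. Our sign convention is the one in \cite{Fries}.
\item[(C)] If \(\beta\) is a Busby invariant of \(C(S^*Y)\) and \(e\in M_n(C(S^*Y))\) is a projection, then \(g\mapsto\beta(ge)\) represents \([e]\cap[\beta]\). See \cite[Corollary 4.4]{Ger}.
\end{enumerate}

The next two lemmas are standard, and we include the proofs.

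\begin{lemma}
\label{lem:conjugate}
Let \(\beta_1,\beta_2\) be Busby invariants of \(C(Y)\). Suppose that \(v=\pi(X)\) satisfies \(v^*v=\beta_1(1)\), \(vv^*=\beta_2(1)\) and \(v\beta_1(a)=\beta_2(a)v\) for all \(a\). Then \([\beta_1]=[\beta_2]\).
\end{lemma}

\begin{proof}
The self-adjoint unitary \(\left(\begin{smallmatrix}1-v^*v&v^*\\v&1-vv^*\end{smallmatrix}\right)\) lifts to a unitary operator, and it conjugates \(\beta_1\oplus0\) to \(0\oplus\beta_2\).
\end{proof}

Put \(\cK=\mathbb{K}(L^2(\R_+))\). Tensoring \eqref{eq:psi} with \(\cK\) gives a surjection \(\sigma\colon\oPsi\otimes\cK\to\cB\otimes\cK\). Its kernel consists of the compact operators on
\[
\cH=L^2(Y;E)\otimes L^2(\R_+).
\]
We write \(B\) also for \(B\otimes1\). A function \(a\in C(Y)\) has central symbol, so it commutes with \(\oPsi\otimes\cK\) modulo compacts.

\begin{lemma}
\label{lem:cap}
Let \(p\in\cB\otimes\cK\) be a projection and \(P\in\oPsi\otimes\cK\) a lift. Then \(a\mapsto\pi(aP)\) represents \(\varphi_*([p]\cap[S^*Y])\), where \([p]\) is the class of the range bundle of \(p\).
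\end{lemma}

\begin{proof}
Embedding \(E\) isometrically in a trivial bundle and absorbing the matrices into \(\cK\), we may assume that \(E\) is the trivial line bundle. Then \(p=vv^*\) for some \(v\in C(S^*Y)\otimes\cK\) such that \(e=v^*v\) is a finite matrix. Lemma~\ref{lem:conjugate}, applied to a lift of \(v\), lets us replace \(p\) by \(e\). Since \(\sigma(a)=\varphi^*a\), the claim for \(e\) follows from (B) and (C).
\end{proof}

\subsection{Reduction to the Bergman projection}

We first check that \([D]\) is defined. The elliptic estimate gives \(\dom D_{\min}=H_0^m(\Omega;E)\), with equivalent norms. By interior regularity, \(C_c^\infty(\Omega)\) maps \(\dom D_{\max}\) into this space. For \(a\in C^\infty(\overline\Omega)\) and \(u\in H_0^m\),
\[
\norm{[D,a]u}\lesssim\norm{u}_{H^{m-1}}\lesssim\norm{u}^{1/m}\norm{u}_{H^m}^{1-1/m}.
\]
The same holds for \(D^\dagger\). With Rellich's theorem, this shows that \eqref{eq:geometric} satisfies conditions 1--3 and has \(\cD\)-small commutators, for \(\mathcal{A}=C^\infty(\overline\Omega)\) and \(\mathcal{J}=C_c^\infty(\Omega)\). So Section~\ref{sec:cycle} applies.

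\begin{lemma}
\label{lem:bergman}
The range of \(D^\dagger_{\min}\) is closed and equals the range of \(1-Q\). We have \([Q,a]\sim0\) for \(a\in C(\overline\Omega)\) and \(Qj\sim0\) for \(j\in C_0(\Omega)\). The class \(\partial[D]\) is represented by \(a\mapsto\pi(\tilde aQ)\).
\end{lemma}

\begin{proof}
Let \(G\) be the bounded transform of \(D^\dagger_{\min}\), with polar decomposition \(G=V|G|\). Rellich's theorem gives \(G^*G\sim1\). So \(G\) has closed range, \(1-V^*V\) has finite rank, and \(V\sim G\). The range of \(G\) is that of \(D^\dagger_{\min}\), whose orthogonal complement is \(\Ker D_{\max}\). Hence \(1-VV^*=Q\).

Put \(F'=\left(\begin{smallmatrix}0&V\\V^*&0\end{smallmatrix}\right)\). By Theorem~\ref{thm:cycle}, \([F',a]\sim0\) and \(jF'\sim jF_\cD\). The line segment from \(F_\cD\) to \(F'\) therefore consists of relative cycles. The cycle conditions for \(F'\) give the assertions about \(Q\), and (A) gives the boundary.
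\end{proof}

\subsection{The model on the half-cylinder}

In this subsection we freeze the coefficients of \(D^\dagger\) at \(Y\) and turn the result into a bounded operator on \(\cH\).

On a collar \(Y\times[0,\delta)\), identify \(E\) with the pullback of \(E|_Y\). Absorbing the volume density, we choose the identification so that \(L^2\) of the collar embeds isometrically in \(\cH\). Write
\[
D^\dagger=\sum_{j=0}^mA_j(t)\partial_t^{m-j},\qquad D_0^\dagger=\sum_{j=0}^mA_j(0)\partial_t^{m-j},
\]
where \(A_j(t)\) is a differential operator on \(Y\) of order at most \(j\). The bundle map \(A_0\) is invertible by ellipticity. We use it to identify \(F\) with \(E\) on the collar, so that \(A_0=1\). This identification need not be unitary, as the metric on \(F\) plays no further role.

Fix real functions \(\chi,\psi\in C_c^\infty([0,\delta))\) with \(\chi=1\) near \(0\) and \(\psi(t)=t\) on \(\supp\chi\). Multiplication by either function carries sections from \(\Omega\) to \(Y\times\R_+\), and also back. Then
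\begin{equation}
\label{eq:freeze}
D^\dagger\chi-\chi D_0^\dagger=\psi D',\qquad \chi D^\dagger-D_0^\dagger\chi=\psi D'',
\end{equation}
where \(D'\) and \(D''\) have order at most \(m\) and coefficients supported in \(Y\times\supp\chi\). This holds because the coefficients on the left vanish at \(t=0\).

On \(L^2(\R_+)\), let \(r\) be the inverse of \(\partial_t+1\colon H_0^1(\R_+)\to L^2(\R_+)\), and put \(z=1-2r\). The functions
\[
\ell_0=\sqrt2\,e^{-t},\qquad \ell_i=z^i\ell_0,
\]
are the Laguerre functions, which form an orthonormal basis. Thus \(z\) is the unilateral shift, and \(\cT=C^*(1,r)\) is the Toeplitz algebra. It contains \(\cK\).

Let \(\Lambda=(1+\nabla^\dagger\nabla)^{1/2}\) for a connection \(\nabla\) on \(E|_Y\). Its powers \(\Lambda^s\) are classical pseudo-differential operators with scalar symbol \(|\eta|^s\). Choose an orthonormal basis with \(\Lambda w_n=\lambda_nw_n\), and define a unitary \(U\) on \(\cH\) by
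\begin{equation}
U(w_n\otimes g)=w_n\otimes\lambda_n^{1/2}g(\lambda_n\,\cdot\,).
\end{equation}
It commutes with \(\Lambda^{-1}\). For \(x\in\cT\), write \(\hat x=U(1\otimes x)U^*\). A change of variables shows that \(R=\Lambda^{-1}\hat r\) is given by
\[
(Ru)(t)=\int_0^te^{-(t-s)\Lambda}u(s)\,ds .
\]
By Plancherel's theorem, \((\partial_t+\Lambda)^k\) is an isomorphism from \(H^k(Y\times\R;E)\) to \(L^2(Y\times\R;E)\). Both it and its inverse preserve support in \(t\geq0\). Hence \(R^k\) is an isomorphism from \(\cH\) to \(H_0^k(Y\times\R_+;E)\), with inverse \((\partial_t+\Lambda)^k\). Since \(\Lambda R=\hat r\) and \(\partial_tR=1-\hat r\), our model operator is
\begin{equation}
\label{eq:T}
T\coloneqq D_0^\dagger R^m=\sum_{j=0}^mB_j\,\hat r^j(1-\hat r)^{m-j},\qquad B_j=A_j(0)\Lambda^{-j}\in\Psi^0,\quad B_0=1 .
\end{equation}

\subsection{The boundary symbol}

We now show that \(T\) behaves like its boundary symbol at high tangential frequency. Let \(\fA\) be the \(C^*\)-algebra generated by \(\Psi^0\), \(\hat r\) and \(\mathbb{K}(\cH)\), and put
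\[
\fI=\overline{\Lambda^{-1}\fA+\mathbb{K}(\cH)} .
\]
This is a closed two-sided ideal of \(\fA\), because \(\Lambda^{-1}\) commutes with \(\hat r\) and \(\hat r^*\), and \(B\Lambda^{-1}=\Lambda^{-1}(\Lambda B\Lambda^{-1})\) for \(B\in\Psi^0\). In particular \(\fI=\fI^*\). It contains \(R\), and for any bounded operator \(X\),
\begin{equation}
\label{eq:absorb}
X\Lambda^{-1}\sim0\ \Longrightarrow\ X\fI\sim0,\qquad\qquad \Lambda^{-1}X\sim0\ \Longrightarrow\ \fI X\sim0 .
\end{equation}

\begin{lemma}
\label{lem:phi}
There is a unital \(*\)-homomorphism \(\Phi\colon\cB\otimes\cT\to\fA/\fI\) with \(\Phi(\sigma(B)\otimes x)=B\hat x+\fI\).
\end{lemma}

\begin{proof}
Let \(B\in\Psi^0\). Since \(\Lambda\) has scalar symbol, \(B'=[\Lambda,B]\) lies in \(\Psi^0\). From \([\partial_t+\Lambda,B]=B'\) we get \([B,R]=RB'R\), and so
\begin{equation}
\label{eq:commutator}
[B,\hat r]=[B,\Lambda R]=(\hat r-1)B'R\in\fI .
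\end{equation}
As \(\Psi^0\) is closed under adjoints, the images of \(\oPsi\) and \(\cT\) in \(\fA/\fI\) commute. A smoothing operator \(B=\Lambda^{-1}(\Lambda B)\) lies in \(\fI\), so the map from \(\oPsi\) factors through \(\cB\). Since \(\cB\) is nuclear, the two commuting homomorphisms define \(\Phi\).
\end{proof}

By \eqref{eq:T}, we have \(T+\fI=\Phi(q)\), where
\[
q=\sum_{j=0}^m\sigma(B_j)\otimes r^j(1-r)^{m-j}.
\]

\begin{lemma}
\label{lem:p}
The element \(q^*q\) is invertible in \(\cB\otimes\cT\). The projection
\[
p=1-q(q^*q)^{-1}q^*
\]
lies in \(\cB\otimes\cK\), and its range bundle is isomorphic to \(E_+(D)\).
\end{lemma}

\begin{proof}
Since \(\partial_tr=1-r\), the value of \(q\) at \((y,\eta)\in S^*Y\) is the operator \(\sigma_\partial(D^\dagger)(y,\eta)\,r^m\) on \(L^2(\R_+;E_y)\). After extending functions by zero, it is the Fourier multiplier
\[
(1+i\tau)^{-m}\sigma(D^\dagger)(y,0,\eta,\tau).
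\]
By ellipticity and \(|\eta|=1\), this matrix has a uniformly bounded inverse. So \(q^*q\) is invertible, and \(p(y,\eta)\) projects onto the orthogonal complement of \(\sigma_\partial(D^\dagger)H_0^m(\R_+)\). That complement is the space of \(L^2\)-solutions of \(\sigma_\partial(D)v=0\).

This equation has constant coefficients and an invertible leading coefficient, and by ellipticity it has no solution \(e^{i\tau t}v_0\neq0\) with \(\tau\) real. Its \(L^2\)-solutions are therefore exactly the exponentially decaying ones, and taking Cauchy data identifies the range of \(p\) with \(E_+(D)\). In particular \(p\) is a continuous family of finite rank operators, so it lies in \(\cB\otimes\cK\).
\end{proof}

On the ideal \(\cB\otimes\cK\), the map \(\Phi\) has an explicit lift that is concentrated at the boundary.

\begin{lemma}
\label{lem:lift}
Let \(P\in\oPsi\otimes\cK\). Then
\begin{enumerate}
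\item \(fUP\sim0\) for every bounded continuous function \(f(t)\) with \(f(0)=0\);
\item \(BUP\sim UBP\) for every \(B\in\oPsi\);
\item \(UPU^*\) lies in \(\fA\), and \(UPU^*+\fI=\Phi(\sigma(P))\).
\end{enumerate}
\end{lemma}

\begin{proof}
Define \(W_i\colon L^2(Y;E)\to\cH\) by \(W_iv=U(v\otimes\ell_i)\). The matrix units of the basis \((\ell_i)\) span a dense subspace of \(\cK\). For the first two claims it therefore suffices to show that \(fW_i\sim0\), and that \(BW_i\sim W_iB\) for \(B\in\Psi^0\).

The vectors \(fW_iw_n\) are mutually orthogonal. Their norms \(\norm{f(\,\cdot\,/\lambda_n)\ell_i}\) tend to zero by dominated convergence. Hence \(fW_i\sim0\).

Next, \((W_0v)(t)=e^{-t\Lambda}(2\Lambda)^{1/2}v\). For smooth \(v\), the section \(u=BW_0v\) solves
\[
(\partial_t+\Lambda)u=B'W_0v,\qquad u(0)=B(2\Lambda)^{1/2}v,
\]
where \(B'=[\Lambda,B]\). Duhamel's formula gives
\[
BW_0=W_0\,\Lambda^{-1/2}B\Lambda^{1/2}+RB'W_0 .
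\]
On \(L^2(Y;E)\) we have \(\Lambda^{-1/2}B\Lambda^{1/2}\sim B\), as the symbols agree. Also \(\Lambda^{-1}W_0=W_0\Lambda^{-1}\) is compact, so \(\fI W_0\sim0\) by \eqref{eq:absorb}. Thus \(BW_0\sim W_0B\). Since \(W_i=\hat z^iW_0\) and \([B,\hat z^i]\in\fI\) by \eqref{eq:commutator}, we get \(BW_i\sim W_iB\).

For the last claim, the second gives \(U(B\otimes k)U^*\sim B\hat k\) for \(k\in\cK\). The general case follows by linearity and continuity.
\end{proof}

\subsection{The Bergman projection modulo compact operators}

Fix a self-adjoint lift \(P\in\oPsi\otimes\cK\) of the projection \(p\) in Lemma~\ref{lem:p}, and put \(\Pi=UPU^*\).

\begin{theorem}
\label{thm:formula}
The Bergman projection satisfies \(Q\sim\chi\Pi\chi\).
\end{theorem}

\begin{proof}
We have \(\Pi^2\sim\Pi\) because \(p^2=p\). We have \(\Pi\Lambda^{-1}\sim0\) because \(P\Lambda^{-1}\in\mathbb{K}(L^2(Y;E))\otimes\cK\), and \(\Pi\psi\sim0\) by Lemma~\ref{lem:lift}. The same lemma gives \(\Pi+\fI=\Phi(p)\). Applying \(\Phi\) to the relations \(pq=0\) and \(1-p=q(q^*q)^{-1}q^*\), we obtain
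\begin{equation}
\label{eq:relations}
\Pi T\in\fI,\qquad 1-\Pi\in T\fA+\fI .
\end{equation}
Each relation yields one half of the comparison between \(\Pi\) and \(Q\).

The first relation and \eqref{eq:absorb} give \(\Pi T\sim\Pi\cdot\Pi T\sim0\). By \eqref{eq:freeze} and \eqref{eq:T},
\[
\Pi\chi D^\dagger=\Pi T(\partial_t+\Lambda)^m\chi+\Pi\psi D''
\]
on \(H_0^m(\Omega;F)\), so this operator is compact. By Lemma~\ref{lem:bergman} and the open mapping theorem, \(1-Q=D^\dagger S\) for a bounded operator \(S\colon L^2(\Omega;E)\to H_0^m(\Omega;F)\). Hence \(\Pi\chi(1-Q)\sim0\). Taking adjoints,
\begin{equation}
\label{eq:half1}
\chi\Pi\sim Q\chi\Pi .
\end{equation}

For the other half, \(QD^\dagger\) vanishes on \(H_0^m(\Omega;F)\) and \(Q\psi\sim0\), both by Lemma~\ref{lem:bergman}. So \eqref{eq:freeze} gives
\[
Q\chi T=QD^\dagger\chi R^m-Q\psi D'R^m\sim0 .
\]
Since \(B_0=1\), we can write \(T-1=\sum_jB_j\,\hat r\,g_j(\hat r)\) for some polynomials \(g_j\). Then
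\[
\chi(T-1)\Lambda^{-1}=\sum_jB_j\,\chi R\,g_j(\hat r)
\]
is compact, because \(\chi R\) is compact by Rellich's theorem. It follows that \(Q\chi\Lambda^{-1}\sim Q\chi T\Lambda^{-1}\sim0\), and so \(Q\chi\fI\sim0\) by \eqref{eq:absorb}. The second relation in \eqref{eq:relations} now gives
\begin{equation}
\label{eq:half2}
Q\chi\sim Q\chi\Pi .
\end{equation}
By \eqref{eq:half1} and \eqref{eq:half2}, \(Q\chi\sim\chi\Pi\). Since \(1-\chi^2\in C_0(\Omega)\), we conclude that \(Q\sim Q\chi^2\sim\chi\Pi\chi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Put \(X=\chi UP\colon\cH\to L^2(\Omega;E)\). For \(a\in C(Y)\), choose the extension \(\tilde a\) to be independent of \(t\) on \(Y\times\supp\chi\). Theorem~\ref{thm:formula} and Lemma~\ref{lem:lift} give
\[
XX^*\sim Q,\qquad X^*X=PU^*\chi^2UP\sim P,\qquad \tilde aX=\chi aUP\sim\chi UaP\sim Xa .
\]
By Lemma~\ref{lem:conjugate}, the Busby invariants \(a\mapsto\pi(\tilde aQ)\) and \(a\mapsto\pi(aP)\) define the same class. The first represents \(\partial[D]\) by Lemma~\ref{lem:bergman}. The second represents \(\varphi_*([E_+(D)]\cap[S^*Y])\) by Lemmas~\ref{lem:cap} and~\ref{lem:p}.
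\end{proof}

\end{document}
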